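\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tCont}{\widetilde{\mathrm{Cont}_0}}

\begin{document}

\title{The discriminant metric and the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colin and Sandon proved that their discriminant metric is bounded for $\R^{2n+1}$ and $S^{2n+1}$, and unbounded for $\R^{2n}\times S^1$ and $\R P^{2n+1}$. We give a short self-contained proof of this theorem. Both unboundedness statements are deduced from one proposition on odd homogeneous symplectic maps, and the proposition follows from one application of the Borsuk--Ulam theorem to an explicit function of finitely many variables. Spectral invariants, the non-linear Maslov index, cohomology and uniqueness theorems for generating functions are not needed.
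\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

Unlike the Hofer metric of symplectic topology, a bi-invariant metric on the identity component of a contactomorphism group is always discrete \cite{FPR}. The first thing to ask about such a metric is therefore whether it is unbounded. An unbounded example was found by Sandon \cite{S10} for $\R^{2n}\times S^1$. In 2012 Colin and Sandon \cite{CS} introduced the \textbf{discriminant metric}, which is defined for every cooriented contact manifold $(M,\xi=\ker\alpha)$ on the universal cover $\tCont(M,\xi)$ of the identity component of the group of compactly supported contactomorphisms. Following Givental \cite{Giv}, call $q\in M$ a \emph{discriminant point} of a contactomorphism $\phi$ if $\phi(q)=q$ and $(\phi^*\alpha)_q=\alpha_q$. The metric is the one associated to the following norm.

\begin{defi}\label{definition: norm}
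A contact isotopy $\{\phi_t\}_{t\in[0,1]}$ is \emph{embedded} if, for all $s\neq t$, the map $\phi_s^{-1}\phi_t$ has no discriminant point.\footnote{When $M$ is not compact, only points in the interior of the support of the isotopy are taken into account; see \cite[Section 2]{CS} and \cite[Section 3.1]{Ar1}.} The \emph{discriminant norm} $\nu$ of an element of $\tCont(M,\xi)$ is the least number of factors needed to express it as a product of classes of embedded isotopies.
\end{defi}

The purpose of this article is to give an elementary proof of the main theorem of \cite{CS}.

\begin{thm}[Colin--Sandon]\label{theorem: main}
For $n\geq1$ and the standard contact structures,\footnote{For $n=0$ the sphere, $\R^{0}\times S^1$ and $\R P^1$ are all the circle. The proofs below for $\R^{2n+1}$ and $\R P^{2n+1}$ remain valid, so the metric is bounded for the line and unbounded for the circle.} the discriminant metric is
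\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item bounded for $\R^{2n+1}$ and for $S^{2n+1}$;
\item unbounded for $\R^{2n}\times S^1$;
\item unbounded for $\R P^{2n+1}$.
\end{enumerate}
\end{thm}

The difficulty lies in (ii) and (iii), which are derived in \cite{CS} from two separate theories. Part (ii) uses the spectral invariants of Bhupal and Sandon \cite{B,S11}, and hence existence and uniqueness of generating functions quadratic at infinity, minimax over cohomology classes, and a triangle inequality. Part (iii) uses Givental's non-linear Maslov index \cite{Giv}, and hence uniqueness of conical generating functions, the cohomological index of subsets of projective space, its additivity under joins, and the quasimorphism property. Later work has sharpened and extended these results. Arlove \cite{Ar1} computed exact values of $\nu$ for $\R^{2n}\times S^1$ by means of Sandon's invariants. Granja, Karshon, Pabiniak and Sandon \cite{GKPS} extended (iii) to lens spaces, and Allais, Arlove and Sandon \cite{AAS} computed the norm of the Reeb flow on lens spaces with equal weights, using spectral selectors built on the non-linear Maslov index. Unboundedness also holds for closed contact manifolds with a periodic Reeb flow that are strongly orderable \cite{Ar3} (see also \cite{AA}); there the rigidity enters through the orderability hypothesis.

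The proof given here constructs no invariant and treats (ii) and (iii) together. In both cases a short factorization into embedded isotopies lifts to a factorization into isotopies of $\C^{n+1}$ that are symplectic, homogeneous and \emph{odd}. For $\R^{2n}\times S^1$ we achieve this by passing to a cover of large even degree and placing the relevant part of that cover in a sphere. Next we write down the discrete action function of each factor and of the product. Gradient flows compare these functions with the quadratic forms of linear rotations. Counting negative eigenvalues, we obtain a nowhere vanishing odd map from a sphere to a vector space whose dimension is too small, which the Borsuk--Ulam theorem forbids. Since only one factorization and one subdivision of time are ever considered, nothing has to be proved independent of choices.

Several ingredients come from earlier work. The discrete action is due to Chaperon \cite{Ch}. Its use for homogeneous lifts, and the fact that it is additive under composition on a subspace of small codimension, go back to Givental \cite{Giv}; see also Th\'eret \cite{Th}. The closest statement to our Proposition \ref{proposition: key} is the triangle inequality of \cite[Theorem 1.1]{AAS}, and the proposition can be seen as an elementary substitute for one case of it. Applying the Borsuk--Ulam theorem to even functions is the classical idea behind Krasnosel'skii's genus \cite{K}. Embeddings of prequantized balls in projective and lens spaces were used by Borman and Zapolsky \cite{BZ} and by Arlove \cite{Ar2}, and our elements of large norm are of the kind studied in \cite{CS,Ar1,AAS}. The contribution of this article is the reduction of (ii) and (iii) to a single statement about odd maps, and the direct proof of that statement. For (i) we fragment isotopies of the sphere as in \cite{CS}. However, where \cite{CS} dominates a given isotopy by a large flow, we make it slow by a dilation, in the spirit of the squeezing argument of \cite{FPR}.

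Beyond basic calculus with contact Hamiltonians, we quote only two results. The first is that the complement of a point in $S^{2n+1}$ is contactomorphic to $\R^{2n+1}$ \cite[Proposition 2.1.8]{Gei}. The second is the Borsuk--Ulam theorem: if $d'<d$, every continuous odd map $\R^d\to\R^{d'}$ vanishes at some point of the unit sphere \cite[Theorem 2.1.1]{M}.

Section \ref{section: metric} fixes conventions, and Section \ref{section: boundedness} proves (i). Section \ref{section: key} is devoted to the proposition on odd maps, from which we deduce (ii) in Section \ref{section: RxS} and (iii) in Section \ref{section: projective}.

\section{The discriminant metric and homogeneous lifts}\label{section: metric}

Isotopies are parametrized by $[0,1]$ and start at the identity. The support of an isotopy is the closure of the open set of points that it moves at some time. Isotopies, and homotopies between them, have compact support. The product in $\tCont(M,\xi)$ is induced by composition at each time. The norm $\nu$ is subadditive by definition. It is also invariant by conjugation, because conjugating $[\{\phi_t\}]$ by $[\{\psi_t\}]$ gives $[\{\psi_1\phi_t\psi_1^{-1}\}]$, and $\psi_1$ transports supports and discriminant points. We will not need to know in advance that $\nu$ is finite: our upper bounds exhibit a factorization, and our lower bounds apply to any factorization.

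On any complex coordinate space, with coordinates $x+iy$, we write $\lambda=\frac12(x\cdot dy-y\cdot dx)$. The standard contact structures on $\R^{2n+1}=\C^n\times\R$ and on $\R^{2n}\times S^1=\C^n\times\R/\Z$ are given by $d\tau+\lambda$, where $\tau$ is the last coordinate. (The substitution $\tau=z-\frac12x\cdot y$ turns this form into $dz-y\cdot dx$.) On a round sphere $S$ centered at the origin of $\C^{n+1}$ the standard contact form is $\lambda|_S$, and it descends to $\R P^{2n+1}=S/\{\pm1\}$.

Let $\phi$ be a contactomorphism of $S$, with $\phi^*(\lambda|_S)=e^g\lambda|_S$. Its \emph{homogeneous lift} is the homeomorphism of $\C^{n+1}$ given by
\[
\Phi(rz)=r\,e^{-g(z)/2}\,\phi(z),\qquad r\geq0,\ z\in S.
\]
In polar coordinates $\lambda=r^2\lambda|_S$, so $\Phi$ preserves $\lambda$, and is therefore symplectic, away from the origin. Lifting respects composition, and multiplication by $e^{i\theta}$ lifts to itself. For $z\in S$ we have
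\begin{equation}\label{equation: lift}
\Phi(z)=e^{i\theta}z\quad\Longleftrightarrow\quad\phi(z)=e^{i\theta}z\ \text{ and }\ g(z)=0.
\end{equation}

\section{Boundedness for $\R^{2n+1}$ and $S^{2n+1}$}\label{section: boundedness}

If the trajectory $t\mapsto\phi_t(q)$ is an embedded arc, then $q$ is not even a fixed point of $\phi_s^{-1}\phi_t$ for $s\neq t$. All the embedded isotopies of this section are obtained in this way. We regard $\R^{2n+1}$ also as the complement of an arbitrary point of $S^{2n+1}$.

\begin{prop}\label{proposition: euclidean}
Let $M$ be $\R^{2n+1}$ or $S^{2n+1}$. If $\{\phi_t\}$ is a contact isotopy of $M$ with compact support in $\R^{2n+1}$, then $\nu([\{\phi_t\}])\leq2$.
\end{prop}

\begin{proof}
We first choose an open set $U\subset M$ and a contact flow $\psi_t$, equal to the identity outside $U$, whose trajectories in $U$ are embedded arcs for $t\in[0,1]$. On the sphere take $U=M$ and $\psi_t(z)=e^{it}z$. On $\R^{2n+1}$ let $U$ be the open unit ball, and take the flow of the contact Hamiltonian $H=\rho(|x|^2+|y|^2+\tau^2)$, where $\rho$ is smooth, non-increasing, positive on $[0,1)$ and zero on $[1,\infty)$. Its trajectories in $U$ are embedded because along them
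\[
\dot\tau=H-\tfrac12\big(x\cdot\partial_xH+y\cdot\partial_yH\big)=\rho-(|x|^2+|y|^2)\,\rho'>0.
\]

For $0<\epsilon\leq1$ let $\delta_\epsilon(x,y,\tau)=(\epsilon x,\epsilon y,\epsilon^2\tau)$ and $\phi^\epsilon_t=\delta_\epsilon\phi_t\delta_\epsilon^{-1}$. The maps $\delta_{e^{-s}}$ form a contact flow. Cutting off its Hamiltonian outside a large ball centered at the origin, we see that $[\{\phi^\epsilon_t\}]$ is conjugate to $[\{\phi_t\}]$ in $\tCont(M,\xi)$. For small $\epsilon$ the isotopy $\{\phi_t^\epsilon\}$ is supported in the closed ball $K\subset U$ of radius $\frac12$ about the origin. Its speed is $O(\epsilon)$, since $\delta_\epsilon$ is linear of norm at most $\epsilon$. Hence, as $\epsilon\to0$, the curves $t\mapsto\psi_t\phi^\epsilon_t(q)$ converge to the curves $t\mapsto\psi_t(q)$ in the $C^1$ topology, uniformly in $q\in K$. The latter form a compact family of embedded arcs, and being an embedded arc is a $C^1$-open condition. For $q\notin K$ the two curves are equal.

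Thus, for small $\epsilon$, all trajectories of $\{\psi_t\phi_t^\epsilon\}$ in $U$ are embedded arcs. The same holds for $\{\psi_{-t}\}$, and $U$ is the interior of the support of both isotopies. So both are embedded, and their product is $\{\phi^\epsilon_t\}$.
\end{proof}

\begin{prop}\label{proposition: sphere}
For $n\geq1$, every contact isotopy $\{\phi_t\}$ of $S^{2n+1}$ satisfies $\nu([\{\phi_t\}])\leq4$.
\end{prop}

\begin{proof}
Fix a point $p$. Its trajectory is a smooth curve, so it misses some point $p'$. Multiply the contact Hamiltonian of $\{\phi_t\}$ by a function equal to $1$ near this trajectory and to $0$ near $p'$. The resulting isotopy $\{\chi_t\}$ is the identity near $p'$, and $\{\chi_t^{-1}\phi_t\}$ is the identity near $p$. Proposition \ref{proposition: euclidean} applies to both, and their product is $\{\phi_t\}$.
\end{proof}

This proves Theorem \ref{theorem: main}(i).

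\section{Products of odd symplectic isotopies}\label{section: key}

Put $m=n+1$. Let $\G$ be the group of homeomorphisms $\Phi$ of $\C^m$ that satisfy $\Phi(cz)=c\,\Phi(z)$ for all $c\in\R$ and restrict to symplectic diffeomorphisms of $\C^m\setminus\{0\}$. With $C^1$ convergence on compact subsets of $\C^m\setminus\{0\}$ it is a topological group. It contains the homogeneous lifts of the contactomorphisms of $S$ that commute with $-1$.

We call an element of $\G$ \emph{free} if the origin is its only fixed point. A \emph{path} is a continuous family $\{\Phi_t\}_{t\in[0,1]}$ in $\G$ with $\Phi_0=\mathrm{id}$. Two paths are \emph{equivalent} if they are homotopic through paths whose time-one maps are free; the time-one map is allowed to vary. For $\beta\in\R^m$ we denote by $R^\beta$ the path of rotations $R^\beta_t=\mathrm{diag}(e^{i\beta_1t},\dots,e^{i\beta_mt})$.

\begin{prop}\label{proposition: key}
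Let $0<\theta<2\pi$ and $N\geq1$. Let $\Phi^1,\dots,\Phi^N$ be paths such that, for all $l$ and $t$, the map $\Phi^l_t$ commutes with $e^{i\theta}$ and $e^{-i\theta}\Phi^l_t$ is free. Then the path
\begin{equation}\label{equation: product}
t\longmapsto e^{-iN\theta t}\,\Phi^N_t\cdots\Phi^1_t
\end{equation}
is not equivalent to any $R^\beta$ with $\beta_1>0$ and $0<|\beta_r|<2\pi$ for all $r$.
\end{prop}

For the proof we need the discrete action of a path. A function $F$ on a Euclidean space will be called \emph{conical} if it is $C^1$ with Lipschitz gradient and $F(cv)=c^2F(v)$ for all $c\in\R$. We say that $\sigma\in\G$ is \emph{small} if $\|d\sigma-\mathrm{id}\|\leq\frac12$ on $\C^m\setminus\{0\}$.

\begin{lemma}\label{lemma: small}
Let $\sigma$ be small, and write $\sigma(x,y)=(X,Y)$. Then $(x,y)\mapsto(X,y)$ is a homeomorphism of $\R^{2m}$. The function
\[
f_\sigma(X,y)=\tfrac12\big((Y-y)\cdot X+(x-X)\cdot y\big)
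\]
is conical, is jointly continuous in $(\sigma,X,y)$, and satisfies $df_\sigma=(Y-y)\cdot dX+(x-X)\cdot dy$.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto(X,y)$ differs from the identity by a $\frac12$-Lipschitz map. By the contraction principle it has a Lipschitz inverse, which depends continuously on $\sigma$. This inverse commutes with real scalars and is smooth away from the origin. There the form $\eta=(Y-y)\cdot dX+(x-X)\cdot dy$ is closed, since $d\eta=dx\wedge dy-dX\wedge dY=0$. Its coefficients are homogeneous of degree one, so for the radial vector field $Z=X\cdot\partial_X+y\cdot\partial_y$ Cartan's formula gives $2\eta=\mathcal L_Z\eta=d(\eta(Z))=2\,df_\sigma$. At the origin both $\eta$ and $df_\sigma$ vanish, by homogeneity. Finally, the coefficients of $\eta$ are Lipschitz functions of $(X,y)$.
\end{proof}

Let $\Phi$ be a path, and let $L$ be so large that its \emph{steps} $\sigma_j=\Phi_{j/L}\Phi_{(j-1)/L}^{-1}$, $j=1,\dots,L$, are small. The \emph{discrete action} of $\Phi$ is the conical function on $(\R^{2m})^L$ given by
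\begin{equation}\label{equation: action}
F^L_\Phi(X_1,y_1,\dots,X_L,y_L)=\sum_{j=1}^L\Big(y_j\cdot(X_j-X_{j-1})+f_{\sigma_j}(X_j,y_j)\Big),
\end{equation}
where indices are read modulo $L$.

\begin{lemma}\label{lemma: critical}
If $\Phi_1$ is free, the origin is the only critical point of $F^L_\Phi$.
\end{lemma}

\begin{proof}
Define $x_j$ and $Y_j$ by $\sigma_j(x_j,y_j)=(X_j,Y_j)$. By Lemma \ref{lemma: small},
\[
\partial_{y_j}F^L_\Phi=x_j-X_{j-1},\qquad\partial_{X_j}F^L_\Phi=Y_j-y_{j+1}.
\]
At a critical point we thus have $\sigma_j(x_j,y_j)=(x_{j+1},y_{j+1})$ for all $j$. Then $(x_1,y_1)$ is fixed by $\sigma_L\cdots\sigma_1=\Phi_1$. Hence it is zero, and so are all the other variables.
\end{proof}

\begin{lemma}\label{lemma: comparison}
If the paths $\Phi$ and $\Phi'$ are equivalent, then for every sufficiently large $L$ there is a continuous odd map $a:(\R^{2m})^L\to(\R^{2m})^L$ with $F^L_{\Phi'}\circ a\leq F^L_\Phi$.
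\end{lemma}

\begin{proof}
Choose a homotopy realizing the equivalence. By compactness, for every large $L$ all the paths in this homotopy have small steps. Their discrete actions form a jointly continuous family $F_s$, $s\in[0,1]$, of conical functions without non-zero critical points, with $F_0=F_\Phi^L$ and $F_1=F^L_{\Phi'}$.

Fix $s_0$, and let $a_0$ be the time-one map of the flow of $-\nabla F_{s_0}$. This vector field is Lipschitz and commutes with real scalars, so $a_0$ is defined everywhere, is continuous, and commutes with real scalars. On the unit sphere we have $F_{s_0}\circ a_0<F_{s_0}$. Consequently, for all $s,s'$ near $s_0$, the inequality $F_{s'}\circ a_0\leq F_s$ holds on the unit sphere, and by homogeneity everywhere. Now divide $[0,1]$ into finitely many intervals, each contained in such a neighborhood, and compose the corresponding maps.
\end{proof}

By the index of a quadratic form we mean its number of negative eigenvalues.

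\begin{lemma}\label{lemma: index}
Suppose that $0<|\beta_r|<2\pi$ for all $r$, and that exactly $p$ of the $\beta_r$ are positive. For $L>4\pi$, the function $F^L_{R^\beta}$ is a quadratic form of index $m(L+1)-2p$.
\end{lemma}

\begin{proof}
The bound on $L$ makes the steps small. The action is a direct sum over the $m$ complex coordinates, so we may assume that $m=1$. Each step is then the rotation $\sigma$ by the angle $\gamma=\beta/L$, for which
\[
f_\sigma(X,y)=\frac{\tan\gamma}{2}\,(X^2+y^2)+\Big(\frac1{\cos\gamma}-1\Big)Xy.
\]
So $Q_\beta=F^L_{R^\beta}$ is a quadratic form depending continuously on $\beta\in(-2\pi,2\pi)$. By Lemma \ref{lemma: critical} it is non-degenerate for $\beta\neq0$, hence its index depends only on the sign of $\beta$. The form $Q_0=\sum_jy_j(X_j-X_{j-1})$ is a pairing of rank $L-1$ between the variables $X$ and $y$. It thus has $L-1$ positive, $L-1$ negative and two zero eigenvalues. For $\beta\neq0$ close to $0$, the difference $Q_\beta-Q_0=\sum_jf_\sigma(X_j,y_j)$ is close to zero and definite, with the sign of $\beta$. So the two zero eigenvalues acquire the sign of $\beta$, while the others keep theirs. The index is therefore $L+1$ for $\beta<0$ and $L-1$ for $\beta>0$.
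\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: key}]
Suppose that the path \eqref{equation: product} is equivalent to such an $R^\beta$. Set $\Psi^l_t=e^{-i\theta t}\Phi^l_t$. The homotopy $e^{-i\theta t}\Phi^l_{st}$, $s\in[0,1]$, shows that each $\Psi^l$ is equivalent to $R^-:=R^{(-\theta,\dots,-\theta)}$. Let $\Psi$ be the concatenation of $\Psi^1,\dots,\Psi^N$. Since the $\Phi^l_t$ commute with $e^{i\theta}$, it is given by
\[
\Psi_{(l-1+t)/N}=\Psi^l_t\,\Psi^{l-1}_1\cdots\Psi^1_1=e^{-i\theta(l-1+t)}\,\Phi^l_t\,\Phi^{l-1}_1\cdots\Phi^1_1,\qquad t\in[0,1].
\]
In a topological group, a concatenation of paths is homotopic with fixed endpoints to their pointwise product. Applied to the $\Phi^l$, this shows that $\Psi$ is homotopic with fixed endpoints to \eqref{equation: product}. Hence $\Psi$ is equivalent to $R^\beta$.

Take $L$ large, and split the variables of $E=(\R^{2m})^{NL}$ into $N$ consecutive blocks of length $L$. We compare four functions on $E$:
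\[
P=F^L_{R^-}\oplus\dots\oplus F^L_{R^-},\qquad G=F^L_{\Psi^1}\oplus\dots\oplus F^L_{\Psi^N},\qquad F=F^{NL}_\Psi,\qquad Q=F^{NL}_{R^\beta}.
\]
Lemma \ref{lemma: comparison}, applied to each block and then to $\Psi$, gives continuous odd maps $a,b:E\to E$ with
\[
G\circ a\leq P\qquad\text{and}\qquad Q\circ b\leq F.
\]
The $NL$ steps of $\Psi$ are the steps of $\Psi^1,\dots,\Psi^N$, in this order. So in \eqref{equation: action} the functions $F$ and $G$ differ only in the first term of each block:
\[
F-G=\sum_{l=1}^Ny_{(l-1)L+1}\cdot\big(X_{lL}-X_{(l-1)L}\big),\qquad X_0=X_{NL}.
\]
In particular $F=G$ on the subspace $W=\{X_L=X_{2L}=\dots=X_{NL}\}$, which has codimension $(N-1)m$.

Let $E_P$ and $E_Q$ be the sums of the negative eigenspaces of $P$ and $Q$, and let $\mathrm{pr}:E\to E_Q$ be the orthogonal projection. Consider the continuous odd map
\[
E_P\longrightarrow(E/W)\times E_Q,\qquad v\longmapsto\big(a(v)+W,\ \mathrm{pr}(b(a(v)))\big).
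\]
By Lemma \ref{lemma: index} its source has dimension $Nm(L+1)$, while its target has dimension at most
\[
(N-1)m+m(NL+1)-2=Nm(L+1)-2.
\]
By the Borsuk--Ulam theorem it vanishes at some $v\neq0$. Then $a(v)$ lies in $W$, and $b(a(v))$ lies in $\ker\mathrm{pr}$, where $Q$ is non-negative. We obtain the contradiction
\[
0\leq Q\big(b(a(v))\big)\leq F\big(a(v)\big)=G\big(a(v)\big)\leq P(v)<0.\qedhere
\]
\end{proof}

\begin{rmk}
Oddness is needed only in order to apply the Borsuk--Ulam theorem. The homogeneous lift of a general contactomorphism of $S^{2n+1}$ is not odd, and this is the one point at which the argument fails for the sphere.
\end{rmk}

\section{Unboundedness for $\R^{2n}\times S^1$}\label{section: RxS}

Let $h:[0,\infty)\to[0,\infty)$ be a smooth function with compact support such that $-1<h'\leq0$, and $h'<0$ wherever $h>0$. Replacing $h(\mu)$ by $c\,h(\mu/c)$ with $c>0$ preserves these conditions, so $h(0)$ can be made as large as we like. For $(w,\tau)\in\C^n\times\R/\Z$ write $\mu=\pi|w|^2$ and set
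\[
\phi_t(w,\tau)=\Big(e^{2\pi it\,h'(\mu)}\,w,\ \tau+t\big(h(\mu)-\mu h'(\mu)\big)\Big).
\]
Pulling back by $\phi_t$ adds $t\mu h''d\mu$ to $\lambda$ and subtracts it from $d\tau$. So $\{\phi_t\}$ is a compactly supported contact isotopy, and Theorem \ref{theorem: main}(ii) follows from the next statement.

\begin{prop}\label{proposition: RxS}
If $N\geq1$ is an integer and $h(0)>N$, then $\nu([\{\phi_t\}])>N$.
\end{prop}

\begin{proof}
Otherwise $\{\phi_t\}$ is homotopic with fixed endpoints to a product $\{\phi^N_t\cdots\phi^1_t\}$ in which each factor is embedded or constant. Choose an \emph{even} integer $k$ so large that $h$ vanishes near $k$, and that the factors and the homotopy are supported in $B\times\R/\Z$, where $B=\{\pi|w|^2<k\}$. Put $\theta=2\pi/k$.

We first move everything to the sphere $S=\{\pi|z|^2=k\}\subset\C\times\C^n$, whose points we write as $z=(z_1,z')$. The map
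\[
\iota:B\times\R/k\Z\longrightarrow S,\qquad\iota(w,\tau)=e^{i\theta\tau}\Big(\sqrt{k/\pi-|w|^2},\ w\Big)
\]
is a diffeomorphism onto $\{z_1\neq0\}$, and $\iota^*\lambda=\lambda+\frac{k}{2\pi}\,\theta\,d\tau=\lambda+d\tau$. It turns the deck transformation $\tau\mapsto\tau+1$ into multiplication by $e^{i\theta}$. Given a contact isotopy supported in $B\times\R/\Z$, we lift it to the $k$-fold cover starting at the identity, transport it by $\iota$, extend it to $S$ by the identity, and take its homogeneous lift. The resulting maps commute with $e^{i\theta}$, and hence with $(e^{i\theta})^{k/2}=-1$. They therefore form a path in $\G$. This construction respects products and homotopies with fixed endpoints. Let $\Phi$ and $\Phi^l$ be the paths obtained from $\{\phi_t\}$ and $\{\phi_t^l\}$.

Each $e^{-i\theta}\Phi^l_t$ is free. Indeed, suppose that $\Phi_t^l(z)=e^{i\theta}z$ with $z\in S$. Then $z$ is moved, so $t>0$ and $z$ corresponds under $\iota$ to a lift of a point $q\in B\times\R/\Z$ whose trajectory under $\phi^l$ is not constant. Thus $\phi^l$ is one of the embedded factors, and $q$ lies in the interior of its support. But $q$ is a discriminant point of $\phi^l_t$ by \eqref{equation: lift}, which is impossible. So Proposition \ref{proposition: key} applies to the $\Phi^l$. We will contradict it by showing that $\{e^{-iN\theta t}\Phi_t\}$, which is homotopic with fixed endpoints to \eqref{equation: product}, is equivalent to $R^\beta$ for $\beta=(\frac\pi2,-\frac\pi2,\dots,-\frac\pi2)$.

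For a smooth function $u$ on $[0,k]$, define
\[
\Theta^u_t(z_1,z')=e^{i\theta t\,(u(\mu)-\mu u'(\mu))}\big(z_1,\ e^{2\pi it\,u'(\mu)}z'\big),\qquad\mu=k\,\frac{|z'|^2}{|z|^2}.
\]
On $S$ this is an odd diffeomorphism, with inverse $\Theta_t^{-u}$, and it pulls $\lambda$ back to $\lambda+t\,d(u-\mu u')+t\mu\,du'=\lambda$. So $\Theta^u$ is a path in $\G$. From the formulas we read that $\Phi=\Theta^h$, and that
\[
e^{-iN\theta t}\Phi_t=\Theta^{u_0}_t\ \text{ for }u_0=h-N,\qquad R^\beta=\Theta^{u_1}\ \text{ for }u_1(\mu)=\frac k4-\frac\mu2.
\]
It remains to check that $\Theta^u_1$ is free for $u=(1-s)u_0+su_1$ and all $s\in[0,1]$. Each such $u$ satisfies
\[
u(0)>0>u(k),\qquad-1<u'\leq0,\qquad u\text{ and }u'\text{ have no common zero}.
\]
The last property holds for $s>0$ because then $u'<0$, and for $s=0$ because $h'<0$ where $h=N$. The first two properties give $|u|<k$, so that $e^{i\theta u}=1$ only where $u=0$.

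Let $z\neq0$. If $z'=0$, then $\Theta_1^u(z)=e^{i\theta u(0)}z\neq z$. If $z_1=0$, then $\Theta^u_1(z)=e^{i\theta u(k)}z\neq z$. If $z_1$ and $z'$ are both non-zero and $z$ is fixed, then $e^{2\pi iu'(\mu)}=1$, so $u'(\mu)=0$. It follows that $e^{i\theta u(\mu)}=1$, so $u(\mu)=0$ as well, and this is excluded. Hence $\Theta^u_1$ is free.
\end{proof}

\section{Unboundedness for $\R P^{2n+1}$}\label{section: projective}

Let $r_t[z]=[e^{i\pi t}z]$ be the Reeb flow on $\R P^{2n+1}$, normalized so that all its orbits have minimal period $1$. The following special case of the formula of Allais, Arlove and Sandon \cite{AAS} implies Theorem \ref{theorem: main}(iii).

\begin{prop}\label{proposition: projective}
For every integer $N\geq1$ we have $\nu\big([\{r_{(N+\frac12)t}\}_{t\in[0,1]}]\big)=N+1$.
\end{prop}

\begin{proof}
This isotopy is the product of $N+1$ copies of $\{r_{ct}\}$, where $c=(N+\frac12)/(N+1)<1$, and $\{r_{ct}\}$ is embedded. Suppose that it is also homotopic with fixed endpoints to a product $\{\phi^N_t\cdots\phi^1_t\}$ in which each factor is embedded or constant. Lift the factors to isotopies of the sphere, which commute with $-1$, and let $\Phi^1,\dots,\Phi^N$ be their homogeneous lifts. If $\Phi^l_t(z)=-z$ for some $z\neq0$, then $t>0$, the factor $\phi^l$ is not constant, and by \eqref{equation: lift} the point $[z]$ is a discriminant point of $\phi^l_t$. This is impossible, so Proposition \ref{proposition: key} applies with $\theta=\pi$. On the other hand, lifting the homotopy shows that the path \eqref{equation: product} is homotopic with fixed endpoints to
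\[
t\longmapsto e^{-iN\pi t}\,e^{i(N+\frac12)\pi t}=e^{i\pi t/2},
\]
whose time-one map is free. So it is equivalent to $R^{(\pi/2,\dots,\pi/2)}$, a contradiction.
\end{proof}

\end{document}
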